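\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Then}{\underline{Then}}
\newcommand{\when}{\underline{when}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\hrtg}{\mathrm{hrtg}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ZF}{\mathrm{ZF}}
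\newcommand{\psT}{\text{\rm ps-}\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\cP}{\mathscr P}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cU}{\mathscr U}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}

\begin{document}

\title{The revised GCH with little choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shelah's revised GCH in $\ZF+\DC+\AC_{<\mu}$, for $\mu$ strong limit. The theorem bounds sequences of sets of functions, which need not have a choice function. It follows that Shelah's conjecture ``$\rk_D(\gamma)=\gamma$ for every sufficiently complete filter $D$ on an ordinal below $\mu$'' holds for every cardinal $\gamma$. For arbitrary ordinals and $\mu=\beth_\omega$ the conjecture is false in $\mathbf L$, and is consistent relative to supercompact cardinals.
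\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent \S0\quad Introduction
\medskip

\noindent \S1\quad Generic points and layerings
\begin{enumerate}
\item[{}] [We get a substitute for the rank in which we control the filters that appear, and deduce a no-hole claim.]
\end{enumerate}
\medskip

\noindent \S2\quad Describing a function by an ordinal
\begin{enumerate}
\item[{}] [Every function from $\theta$ to the ordinals is determined, piece by piece and modulo suitable filters, by an ordinal and a member of a small set.]
\end{enumerate}
\medskip

\noindent \S3\quad The RGCH
\begin{enumerate}
\item[{}] [In \S(3A) we interchange two filters, in \S(3B) we prove the main theorem, and in \S(3C) we draw conclusions on $\psT_D$ and on ranks.]
\end{enumerate}
\medskip

\noindent \S4\quad Ordinals which are not cardinals
\begin{enumerate}
\item[{}] [The full rank conjecture fails in $\mathbf L$, but may hold for $\beth_\omega$.]
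\end{enumerate}

\section{Introduction}

\subsection*{\S(0A) Background and results}

Shelah's revised GCH, the RGCH, is the following theorem of ZFC (\cite{Sh:460}; see \cite[\S1]{Sh:513} and \cite{Sh:829} for other proofs). If $\mu>\aleph_0$ is strong limit and $\lambda\ge\mu$, then for some $\kappa<\mu$ there are $\lambda$ subsets of $\lambda$, each of size $<\mu$, such that every subset of $\lambda$ of size $<\mu$ is covered by fewer than $\kappa$ of them. Equivalently, modulo a sufficiently complete filter on an ordinal $\theta<\mu$, there are at most $\lambda$ pairwise almost everywhere different functions from $\theta$ to $\lambda$.

A central aim of \cite{Sh:938} and \cite{Sh:955} is to prove this with a bounded amount of choice. The first of these papers starts from the following conjecture on the Galvin--Hajnal rank \cite{GH}.

\begin{conjecture}[{\cite[0.1]{Sh:938}}]\label{conj}
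Work in $\ZF+\DC+\AC_{<\mu}$, with $\mu$ strong limit. Each ordinal $\gamma$ has a $\kappa<\mu$ such that $\rk_D(\gamma)=\gamma$ for all $\kappa$-complete filters $D$ on ordinals below $\mu$.
\end{conjecture}

It is proved there for ultrafilters, $\mu$ being a limit of measurables, and the case $\mu=\beth_\omega$ is left open even in ZFC. In \cite{Sh:955}, sequences of functions are replaced by sequences of sets of functions, which gives a measure $\psT_D$ for reduced products. A bound on depth is obtained there from an independence hypothesis, \cite[\S(3B)]{Sh:955}. In \cite[\S(3D)]{Sh:955} it is asked whether the RGCH for this measure follows from $\ZF+\DC+\AC_{\beth_\omega}$, and \cite[\S4]{Sh:955} outlines an unfinished approach under further axioms. The problem of generalizing the RGCH is raised again in \cite{Sh:1005}.

We answer the question of \cite{Sh:955} positively and prove the conjecture for cardinals.

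\begin{theorem}\label{A}
{\rm[$\ZF+\DC+\AC_{<\mu}$]} Let $\mu$ be strong limit and let $\lambda\ge\mu$ be a cardinal. \Then\ for some $\kappa<\mu$, every $\kappa$-complete filter $D$ on an ordinal $\theta<\mu$ satisfies:
\begin{enumerate}
\item[$(a)$] $\psT_D(\lambda)=\lambda^+$; that is, there is no sequence $\langle\cF_\alpha:\alpha<\lambda^+\rangle$ of non-empty subsets of ${}^\theta\lambda$ such that members of distinct terms differ $D$-almost everywhere
\item[$(b)$] $\rk_D(\lambda)=\lambda$, and $\rk_D(\gamma)<\lambda^+$ for every $\gamma<\lambda^+$.
\end{enumerate}
\end{theorem}

The restriction to cardinals cannot be removed, even with full choice.

\begin{theorem}\label{B}
1) In $\mathbf L$ there is an ordinal $\gamma<\aleph_{\omega+1}$ such that $\rk_{D_n}(\gamma)>\gamma$ for every $n\ge1$, where $D_n$ is the co-bounded filter on $\aleph_n$. So Conjecture \ref{conj} fails in $\mathbf L$ for $\mu=\beth_\omega$.

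\noindent 2) If ZFC holds and there are infinitely many supercompact cardinals, then in some forcing extension the conclusion of Conjecture \ref{conj} holds for $\mu=\aleph_\omega=\beth_\omega$.
\end{theorem}

In Theorem \ref{A} we do not assume that $\cP(\theta)$ or $[\lambda]^{\aleph_0}$ can be well ordered, or that $\lambda^+$ is regular. If each $\cF_\alpha$ is a singleton, one can pass to an inner model of ZFC and quote \cite{Sh:460} (compare \cite{Sh:1005}). For sequences of sets such a reduction is not available, and bounds from ZFC may really fail. For instance, by Gitik and Koepke \cite{GK}, $\cP(\aleph_\omega)$ can be mapped onto an arbitrarily large cardinal in a model of ZF where GCH holds below $\aleph_\omega$.

The outline of the proof is Shelah's, and goes back to Kunen's commuting ultrapowers \cite{Ku}. A filter on a set $Y$ represents the ordinals below a minimal counterexample by functions with smaller values. One then interchanges this filter with a much more complete filter on $\theta$. For this, $Y$ many functions on $\theta$ have to be coded by ordinals simultaneously. In ZFC a covering family does it, and in \cite{Sh:835} codes come from a well ordering of $[\lambda]^{\aleph_0}$. The rank codes one function modulo the ideal $J[f,D]$, but different functions may need incompatible ideals.

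Our substitute is the Description Theorem \ref{des}. We call two functions equivalent when they are ordinal definable, from small parameters, modulo the same filters. A function is so definable wherever it is minimal in its class, hence so is every member of the class. Each resulting description carries an ordinal-valued function which can be lowered wherever the description is ambiguous. This lets us find $Y$ many descriptions which work together. The layerings of \S1 then take the place of the nice filters and generic ultrapowers of \cite{Sh:460}.

We keep $\AC_{<\mu}$, as Conjecture \ref{conj} does. Whether DC alone suffices, as hoped in \cite[\S4]{Sh:955}, remains open; see \ref{q}.

\subsection*{\S(0B) Preliminaries}

We work in ZF. Cardinals are initial ordinals. We let $\hrtg(X)$ be the least ordinal $\alpha>0$ such that no function maps $X$ onto $\alpha$. An uncountable cardinal $\mu$ is \emph{strong limit} when $\hrtg(\cP(\theta))<\mu$ for all $\theta<\mu$; it is then a limit cardinal. By $\AC_{<\mu}$ we mean choice for families indexed by an ordinal $<\mu$.

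Filters are proper unless said otherwise, and $D+A$ is the filter generated by $D\cup\{A\}$. We write $f<_Dg$, $f\le_Dg$, $f\ne_Dg$ when the relation holds on a set in $D$. An ordinal also denotes a constant function. For $\aleph_1$-complete $D$, DC makes $<_D$ well founded, and $\rk_D(f)=\sup\{\rk_D(g)+1:g<_Df\}$. Note that $\rk_D(\gamma)\ge\gamma$ and that enlarging $D$ does not decrease the rank.

\begin{hypothesis}\label{hyp}
Until the end of \S3 we assume $\DC+\AC_{<\mu}$, and $\mu$ is strong limit. The letters $\rho,\sigma$ denote infinite cardinals $<\mu$, and $\theta,Y$ denote non-zero ordinals $<\mu$. A set $X$ is called \emph{small} when $\hrtg(X)<\mu$.
\end{hypothesis}

By $\AC_\rho$, the $\rho^+$-complete (possibly improper) filter generated by a non-empty family consists of the sets which include an intersection of at most $\rho$ members of the family.

\begin{claim}\label{small}
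1) The range of a function from a well orderable set into $X$ is well orderable, of cardinality $<\hrtg(X)$.

\noindent 2) If $X,X'$ are small then so are their subsets, $\cP(X)$, $X\times X'$ and ${}^XX'$.

\noindent 3) Assume $S$ is small, $\beta\ge\mu$ is a cardinal, and $\langle X_s:s\in S\rangle$ is a family of sets of ordinals, each of cardinality $\le\beta$. \Then\ $|\bigcup_sX_s|\le\beta$.
\end{claim}

\begin{proof}
1) Order the range by least preimages. If it is not empty then $X$ can be mapped onto it.

2) Subsets and finite unions of small sets are clearly small, so it is enough to deal with $\cP(X)$. Let $\theta=\max\{\omega,\hrtg(X)\}$ and $\sigma=\hrtg(\cP(\theta))$. Suppose that $\cP(X)$ can be mapped onto $\sigma$. By $\AC_\sigma$ there are distinct $A_i\subseteq X$ for $i<\sigma$, and points $x_{i,j}\in A_i\triangle A_j$ for $i<j<\sigma$. By part (1) the set $X_0$ of these points is well orderable of cardinality $<\theta$. The sets $A_i\cap X_0$ are distinct, so $\cP(\theta)$ can be mapped onto $\sigma$, a contradiction.

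3) Consider the function $\alpha\mapsto\{s:\alpha\in X_s\}$ on $\bigcup_sX_s$. By parts (1) and (2) its range is well orderable of cardinality $<\mu$. Each fiber is included in some $X_s$. By $\AC_{<\mu}$ choose an injection of each fiber into $\beta$. Together they inject the union into $\mu\times\beta$.
\end{proof}

\begin{definition}\label{sep}
Let $D$ be a filter on a set $I$ and $g\in{}^I\Ord$.

\noindent 1) A sequence $\langle\cF_\alpha:\alpha\in X\rangle$, with $X$ a set of ordinals, is \emph{$D$-separated below $g$} \when\ each $\cF_\alpha$ is a non-empty set of functions $f\in{}^I\Ord$ with $f<_Dg$, and $f\ne_Df'$ whenever $f\in\cF_\alpha$, $f'\in\cF_{\alpha'}$, $\alpha\ne\alpha'$. Its \emph{length} is $|X|$.

\noindent 2) $\bt_D(g)$ is the supremum of the lengths of such sequences.

\noindent 3) $\bt_{\rho,\theta}(\gamma)=\sup\{\bt_E(\gamma):E$ is a $\rho^+$-complete filter on $\theta\}$.

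\noindent 4) A cardinal $\lambda\ge\mu$ is \emph{$\rho$-closed} \when\ $\bt_{\rho,\theta}(\nu)<\lambda$ for every $\theta<\mu$ and $\nu<\lambda$.
\end{definition}

The cardinal $\psT_D(g)$ of \cite[\S(3A)]{Sh:955} is the supremum of the successors of these lengths. So $\bt_D(g)\le\lambda$ iff $\psT_D(g)\le\lambda^+$.

\begin{claim}\label{basic}
Let $D,D'$ be filters on $Y$ and $g,g'\in{}^Y\Ord$.

\noindent 1) If $D\subseteq D'$ and $g\le_{D'}g'$, then a $D$-separated sequence below $g$ is $D'$-separated below $g'$.

\noindent 2) If $g$ is nowhere zero, we may demand $\cF_\alpha\subseteq\prod_yg(y)$ in \ref{sep} without changing the possible lengths.

\noindent 3) $\bt_D(g)=\bt_D(|g|)$, where $|g|(y)=|g(y)|$.

\noindent 4) $\bt_D(\gamma)\le\hrtg({}^Y\gamma)$. Hence the suprema in \ref{sep} exist, and $\mu$ is $\aleph_0$-closed.
\end{claim}

\begin{proof}
Part (1) is immediate. For (2), replace $f(y)$ by $0$ where $f(y)\ge g(y)$; this works for any index set. For (3), choose bijections from $g(y)$ onto $|g(y)|$ by $\AC_Y$. Part (4) follows from (2) and \ref{small}(2), as the sets $\cF_\alpha$ are pairwise disjoint.
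\end{proof}

\section{Generic points and layerings}

\begin{hypothesis}\label{N}
In this section $N$ is a countable elementary submodel of $(V_\chi,\in)$ with $\mu,Y\in N$. Here $\chi$ is a large limit ordinal, chosen by reflection so that $V_\chi$ is closed under the operations defined in \S(0B) and computes them correctly. Such $N$ exist by DC.
\end{hypothesis}

\begin{definition}\label{lay}
1) A point $y\in Y$ is \emph{generic for $D$} \when\ $D\in N$ is an $\aleph_1$-complete filter on $Y$ and $y\in\bigcap(D\cap N)$. Every such $D$ has a generic point.

\noindent 2) Let $D$ be a filter on $Y$ and let $\cS\subseteq{}^Y\Ord$ be a set. A \emph{layering of $\cS$ over $D$} consists of a function $\Psi:\cS\to\Ord$ and a family $\langle D_f:f\in\cS\rangle$ of $\aleph_1$-complete filters on $Y$ extending $D$, such that for $f,f'\in\cS$
\[
\Psi(f)\le\Psi(f')\ \Rightarrow\ f\le_{D_f}f'.
\]
\end{definition}

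The rank together with the duals of the ideals $J[f,D]$ of \cite{Sh:835} is the model for this notion. The gain in the next claim is that the $D_f$ may be required to have a property shared by all the filters for which $y$ is generic.

\begin{claim}\label{layer}
\underline{The Layering Claim}.
Assume $y$ is generic for $D$, $\cS\in N$ is a subset of ${}^Y\Ord$, and $\cR\in N$. Assume $(D',f)\in\cR$ whenever $f\in\cS\cap N$, $D\subseteq D'$ and $y$ is generic for $D'$. \Then\ there is a layering of $\cS$ over $D$ with $(D_f,f)\in\cR$ for every $f\in\cS$.
\end{claim}

\begin{proof}
For $f\in\cT\subseteq\cS$ let $D(f,\cT)$ be the $\aleph_1$-complete, possibly improper, filter generated by $D$ and the sets $\{x\in Y:f(x)\le f'(x)\}$ for $f'\in\cT$. Say that $f$ is \emph{first in $\cT$} when $D(f,\cT)$ is proper and $(D(f,\cT),f)\in\cR$.
\begin{enumerate}
\item[$(*)$] Every non-empty $\cT\subseteq\cS$ has a first member.
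\end{enumerate}
[Why? By elementarity we may assume $\cT\in N$. Choose $f\in\cT\cap N$ with $f(y)$ minimal, so $D(f,\cT)\in N$. Let $A\in D(f,\cT)\cap N$. In $N$ there are $A_0\in D$ and a sequence $\langle f_n:n<\omega\rangle$ of members of $\cT$ such that
\[
A\supseteq\{x\in A_0:f(x)\le f_n(x)\text{ for every }n\}.
\]
Each $f_n$ is in $N$, so $y\in A$. Thus $D(f,\cT)$ is proper and $y$ is generic for it, and the assumption on $\cR$ applies.]

Let $\cS_0=\cS$, obtain $\cS_{i+1}$ by removing from $\cS_i$ all its first members, and take intersections at limits. By $(*)$ some $\cS_i$ is empty. For $f\in\cS_i\setminus\cS_{i+1}$ let $\Psi(f)=i$ and $D_f=D(f,\cS_i)$. If $\Psi(f')\ge i$ then $f'\in\cS_i$, so $f\le_{D_f}f'$.
\end{proof}

The following is a relative of the no-hole claims of \cite{Sh:955}.

\begin{claim}\label{nohole}
\underline{The No-Hole Claim at a Point}.
Assume $y$ is generic for $D$, $g\in N\cap{}^Y\Ord$, $\nu\in N$ is a cardinal $\ge\mu$, and $\bt_D(g)>\nu$. \Then\ there are $f\in N\cap{}^Y\Ord$ and $D'$ such that $y$ is generic for $D'$, $f(y)<g(y)$, and there is a $D'$-separated sequence of length $\nu$ below $f$.
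\end{claim}

\begin{proof}
Let $\langle\cF_\alpha:\alpha<\nu^+\rangle\in N$ be $D$-separated below $g$, and let $\cS=\bigcup_\alpha\cF_\alpha$. Every $f\in\cS\cap N$ satisfies $f(y)<g(y)$. Let $\cR$ be the set of pairs $(D',f)$ such that $D'$ is a filter on $Y$, $f\in\cS$, and there is no $D'$-separated sequence of length $\nu$ below $f$. If the conclusion fails, then \ref{layer} gives a layering of $\cS$ over $D$ with $(D_f,f)\in\cR$ for all $f$.

For a filter $D'\supseteq D$ on $Y$ let $X_{D'}=\{\alpha:D_f=D'$ for some $f\in\cF_\alpha\}$. These sets cover $\nu^+$ and are indexed by a small set. By \ref{small}(3) we get a contradiction once we show $|X_{D'}|\le\nu$.

Fix $D'$. For $\alpha\in X_{D'}$ let $\psi(\alpha)$ be the least value of $\Psi$ on $\{f\in\cF_\alpha:D_f=D'\}$, and let $\cF'_\alpha$ be the set of members at which it is attained. Suppose $\alpha'\ne\alpha$, $\psi(\alpha')\le\psi(\alpha)$, $f'\in\cF'_{\alpha'}$ and $f\in\cF'_\alpha$. Then $f'\le_{D'}f$ and $f'\ne_Df$, so $f'<_{D'}f$. As $D'$ is proper, it follows that $\psi$ is one-to-one. It also follows that for $f\in\cF'_\alpha$ the sequence $\langle\cF'_{\alpha'}:\psi(\alpha')<\psi(\alpha)\rangle$ is $D'$-separated below $f$, so it has length $<\nu$. Hence the range of $\psi$ has order type $\le\nu$.
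\end{proof}

\section{Describing a function by an ordinal}

Fix $\rho$ and $\theta$. Let $\bbF$ be the set of $\rho^+$-complete filters on $\theta$, \emph{including the improper one}. Let
\[
\bbA=\cP(\bbF)\times\bbF\times\bbF,\qquad \eta=\hrtg(\cP(\theta)).
\]
The set $\bbA$ is small. Below, $\eta\cdot\gamma$ is the ordinal product.

\begin{theorem}\label{des}
\underline{The Description Theorem}.
For every ordinal $\gamma>0$ we can define, uniformly in $\gamma$, ordinals $\langle\delta_{\gamma,a}:a\in\bbA\rangle$ and sets $\langle\Des_\gamma(h):h\in{}^\theta\gamma\rangle$ such that:
\begin{enumerate}
\item[$(a)$] $|\delta_{\gamma,a}|\le\bt_{\rho,\theta}(\gamma)$
\item[$(b)$] each $d\in\Des_\gamma(h)$ determines a set $B_d\subseteq\theta$, an index $a_d\in\bbA$, an ordinal $\xi_d<\delta_{\gamma,a_d}$ and a function $\varphi_d:\theta\to\eta\cdot\gamma$
\item[$(c)$] for every $h$ there is $d\in\Des_\gamma(h)$ with $B_d=\theta$
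\item[$(d)$] if $d\in\Des_\gamma(h)$, $d'\in\Des_\gamma(h')$ and $(a_d,\xi_d)=(a_{d'},\xi_{d'})$, then there is a sequence $\langle d_j:j<\rho\rangle$ of members of $\Des_\gamma(h)$ such that: for every $z\in B_d\cap B_{d'}$ with $h(z)\ne h'(z)$, some $j<\rho$ satisfies $z\in B_{d_j}$ and $\varphi_{d_j}(z)<\varphi_d(z)$.
\end{enumerate}
\end{theorem}

We think of $(a_d,\xi_d)$ as a code for $h$ on $B_d$. Clause (d) says that wherever the code fails to single out $h$, there is a description with smaller $\varphi$.

\begin{proof}
For $K\in\bbF$ and $h\in{}^\theta\gamma$, the \emph{$K$-germ} of $h$ is $[h]_K=\{h'\in{}^\theta\gamma:h'=h\bmod K\}$. For a set $a$, let $\OD(a)$ be the class of sets definable from ordinals and the single parameter $a$. This class has a well ordering which is definable from $a$, uniformly in $a$.
\medskip

\noindent\underline{Stage A}: Types.

For $v\in{}^\theta\gamma$ let
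\[
\tp(v)=\{K\in\bbF:[v]_K\in\OD((\tau,K))\text{ for some }\tau\subseteq\bbF\}.
\]
The function $\tp$ is definable from the ordinals $\rho,\theta,\gamma$. Let $K_v\in\bbF$ be generated by the sets
\[
\{z<\theta:v(z)\le w(z)\}\qquad\text{for }w\in{}^\theta\gamma\text{ with }\tp(w)=\tp(v).
\]
\begin{enumerate}
\item[$(*)_1$] If $\tp(v)=\tp(h)$ then $K_v\in\tp(h)$.
\end{enumerate}
[Why? Let $\tau=\tp(v)$ and $K=K_v$. The set $W=\{w\in{}^\theta\gamma:\tp(w)=\tau$ and $K_w=K\}$ is in $\OD((\tau,K))$, and $v\in W$. If $w\in W$, then $v\le w\bmod K_v$ and $w\le v\bmod K_w$, so $w=v\bmod K$. Thus $[v]_K$ is the unique $K$-germ which includes $W$, and it belongs to $\OD((\tau,K))$. So $K\in\tp(v)=\tp(h)$.]
\medskip

\noindent\underline{Stage B}: The codes.

Let $a=(\tau,K,K')\in\bbA$. Go through the $K'$-germs which lie in $\OD(a)$, in the canonical order. Keep a germ if its members are $\ne_{K'}$ the members of all the germs kept earlier. Let $\langle M_{a,\xi}:\xi<\delta_{\gamma,a}\rangle$ list the germs which are kept, and let $M_a=\bigcup_\xi M_{a,\xi}$.

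If $K'$ is proper, this sequence is $K'$-separated below $\gamma$. If $K'$ is improper there is just one germ, so $\delta_{\gamma,a}=1$ and $M_{a,0}={}^\theta\gamma$. In both cases clause (a) holds. By the construction,
\begin{enumerate}
\item[$(*)_2$] if $K'$ is proper and $[h]_{K'}\in\OD(a)$, then $\{z:h(z)\ne m(z)\}\notin K'$ for some $m\in M_a$.
\end{enumerate}
\medskip

\noindent\underline{Stage C}: The descriptions.

Fix $h\in{}^\theta\gamma$. Call $(v,\tau)$ \emph{suitable} when $v\in{}^\theta\gamma$, $\tp(v)=\tp(h)$, $\tau\subseteq\bbF$ and $[h]_{K_v}\in\OD((\tau,K_v))$. For a suitable pair define $K^i\in\bbF$ and $a^i=(\tau,K_v,K^i)$ by induction on the ordinal $i$. The filter $K^i$ is generated by $K_v$ and the sets
\[
\{z:h(z)\ne m(z)\}\qquad\text{for }k<i\text{ and }m\in M_{a^k}.
\]
\begin{enumerate}
\item[$(*)_3$] $K^i$ is improper for some $i<\eta$.
\end{enumerate}
[Why? The filters $K^i$ increase and extend $K_v$. So $[h]_{K^i}$ is definable from $[h]_{K_v}$ and $K^i$, and it belongs to $\OD(a^i)$. By $(*)_2$, if $K^i$ is proper then $K^{i+1}\setminus K^i\ne\emptyset$. If this held for all $i<\eta$, we could map $\cP(\theta)$ onto $\eta$.]

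Let $\Des_\gamma(h)$ be the set of tuples $d=(h,v,\tau,i,\xi,m)$ such that $(v,\tau)$ is suitable, $i<\eta$, $\xi<\delta_{\gamma,a^i}$ and $m\in M_{a^i,\xi}$. For such $d$ let
\[
B_d=\{z:h(z)=m(z)\},\quad a_d=a^i,\quad \xi_d=\xi,\quad \varphi_d(z)=\eta\cdot v(z)+i.
\]
This gives clause (b). Clause (c) is the case $w=h$ of the following.
\begin{enumerate}
\item[$(*)_4$] If $\tp(w)=\tp(h)$, then some $e\in\Des_\gamma(h)$ satisfies $B_e=\theta$ and $\varphi_e(z)<\eta\cdot(w(z)+1)$ for every $z$.
\end{enumerate}
[Why? By $(*)_1$ some pair $(w,\tau)$ is suitable. Take $i$ as in $(*)_3$ for this pair and let $e=(h,w,\tau,i,0,h)$.]
\medskip

\noindent\underline{Stage D}: Clause (d).

Let $d=(h,v,\tau,i,\xi,m)$ and $d'$ be as there, and let $m'$ be the last entry of $d'$. Both $m$ and $m'$ belong to the $K^i$-germ $M_{a^i,\xi}$, so $C=\{z:m(z)=m'(z)\}\in K^i$. Every $z\in B_d\cap B_{d'}$ with $h(z)\ne h'(z)$ lies outside $C$. By the definitions of $K_v$ and $K^i$, the set $\theta\setminus C$ is covered by sets $Z_j$, $j<\rho$, each of one of the following forms:
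\begin{enumerate}
\item[$(\alpha)$] $\{z:w(z)<v(z)\}$, where $\tp(w)=\tp(v)$
\item[$(\beta)$] $\{z:h(z)=m''(z)\}$, where $m''\in M_{a^k,\zeta}$ for some $k<i$ and $\zeta$.
\end{enumerate}
For each $j$ there is $e\in\Des_\gamma(h)$ such that $Z_j\subseteq B_e$ and $\varphi_e<\varphi_d$ on $Z_j$. In case $(\alpha)$ use $(*)_4$, and in case $(\beta)$ take $e=(h,v,\tau,k,\zeta,m'')$. By $\AC_\rho$ choose such an $e=d_j$ for every $j$.
\end{proof}

\section{The RGCH}

\subsection*{\S(3A) Interchanging two filters}

Let
\[
\sigma(\rho,Y)=\hrtg\big({}^Y(\rho+1)\times\cP(\cP(Y))\big).
\]
This is an infinite cardinal, and it is $<\mu$ by \ref{small}(2). It is important that it does not depend on $\theta$.

\begin{theorem}\label{comm}
\underline{The Interchange Theorem}.
We have $\bt_{\sigma,\theta}(\nu)\le\beta$ \when:
\begin{enumerate}
\item[$(a)$] $\sigma=\sigma(\rho,Y)$, $\eta=\hrtg(\cP(\theta))$, and $\nu,\beta\ge\mu$ are cardinals
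\item[$(b)$] $D$ is a filter on $Y$, $g\in{}^Y(\Ord\setminus\{0\})$, and there is a $D$-separated sequence of length $\nu$ below $g$
\item[$(c)$] $g^*(y)=\bt_{\rho,\theta}(g(y))$ for $y\in Y$
\item[$(d)$] $(\Psi,\langle D_f:f\in\cS\rangle)$ is a layering of $\cS=\prod_{y\in Y}(\eta\cdot g(y))$ over $D$
\item[$(e)$] $\bt_{D_f}(g^*)\le\beta$ for every $f\in\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\langle\cG_\zeta:\zeta<\nu\rangle$ be as in clause (b), with $\cG_\zeta\subseteq\prod_yg(y)$. Let $E$ be a $\sigma^+$-complete filter on $\theta$, and let $\langle\cH_\alpha:\alpha\in X\rangle$ be $E$-separated below $\nu$, with $\cH_\alpha\subseteq{}^\theta\nu$. We have to prove $|X|\le\beta$.

For $\alpha\in X$ let $\cU_\alpha$ be the set of sequences $u=\langle u_z:z<\theta\rangle$ such that for some $h\in\cH_\alpha$ we have $u_z\in\cG_{h(z)}$ for all $z$. By $\AC_\theta$ it is not empty. As both sequences are separated,
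\begin{enumerate}
\item[$(*)_1$] if $\alpha\ne\alpha'$, $u\in\cU_\alpha$ and $u'\in\cU_{\alpha'}$, then $\{z:u_z\ne_Du'_z\}\in E$.
\end{enumerate}
For such $u$ and $y\in Y$ define $u^y:\theta\to g(y)$ by $u^y(z)=u_z(y)$. For $z<\theta$ and $\bar d=\langle d_y:y\in Y\rangle\in\prod_y\Des_{g(y)}(u^y)$ let
\[
f[\bar d,z]=\langle\varphi_{d_y}(z):y\in Y\rangle\in\cS.
\]
A \emph{state for $u$} is a triple $s=(B,\bar d,D^*)$ such that $\bar d$ is as above, $\emptyset\ne B\subseteq\bigcap_yB_{d_y}$, and $D_{f[\bar d,z]}=D^*$ for every $z\in B$. We write $B^s=B$, and $\psi_s(z)=\Psi(f[\bar d,z])$ for $z\in B$.

Call $s$ \emph{unstable} when there is a set $\Sigma$ of at most $\sigma$ states for $u$ with the following property: for every $z\in B^s$ outside an $E$-null set, some $s'\in\Sigma$ satisfies $z\in B^{s'}$ and $\psi_{s'}(z)<\psi_s(z)$. Otherwise $s$ is \emph{stable}.
\begin{enumerate}
\item[$(*)_2$] Every $u\in\cU_\alpha$ has a stable state.
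\end{enumerate}
[Why? By \ref{des}(c) and $\AC_Y$ there is $\bar d$ with $B_{d_y}=\theta$ for all $y$. By \ref{small}(1) the function $z\mapsto D_{f[\bar d,z]}$ has fewer than $\sigma$ values. Its fibers give a set $\Sigma_0$ of at most $\sigma$ states such that the sets $B^s$, $s\in\Sigma_0$, cover $\theta$.

Suppose that all states for $u$ are unstable. Given a set $\Sigma_n$ of at most $\sigma$ states, choose a witness for each of its members and let $\Sigma_{n+1}$ be their union. By $\AC_\sigma$ this is possible and $|\Sigma_{n+1}|\le\sigma$. By DC we get $\langle\Sigma_n:n<\omega\rangle$. Altogether at most $\sigma$ null sets are involved, so some $z<\theta$ lies in none of them. Then
\[
\min\{\psi_s(z):s\in\Sigma_n\text{ and }z\in B^s\}
\]
is defined for every $n$ and strictly decreases with $n$, a contradiction.]

The \emph{label} of a state $(B,\bar d,D^*)$ is $(B,\langle a_{d_y}:y\in Y\rangle,D^*)$, and its \emph{code} is the function $\langle\xi_{d_y}:y\in Y\rangle$. All labels lie in the small set $\cP(\theta)\times{}^Y\bbA\times\cP(\cP(Y))$. The main point is
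\begin{enumerate}
\item[$(*)_3$] if $\alpha\ne\alpha'$, and $s,s'$ are stable states for $u\in\cU_\alpha$, $u'\in\cU_{\alpha'}$ respectively with the same label $(B,\bar a,D^*)$, then their codes $p,p'$ satisfy $p\ne_{D^*}p'$.
\end{enumerate}
[Why? Let $s=(B,\bar d,D^*)$ and $s'=(B,\bar d',D^*)$. Suppose that $A=\{y:p(y)=p'(y)\}$ is $D^*$-positive. For $y\in A$, clause \ref{des}(d) applies to $d_y$ and $d'_y$. By $\AC_Y$ choose sequences $\langle d_{y,j}:j<\rho\rangle$ as there, for $y\in A$. Also let $d_{y,\rho}=d_y$ for every $y\in Y$.

Let $B'=\{z\in B:u_z\ne_Du'_z\}$. By $(*)_1$ the set $B\setminus B'$ is $E$-null. For $z\in B'$ let $A_z=\{y\in A:u_z(y)\ne u'_z(y)\}$; it is $D^*$-positive because $D\subseteq D^*$. Define $e_z:Y\to\rho+1$ as follows. If $y\in A_z$, then $e_z(y)$ is the least $j<\rho$ such that
\[
z\in B_{d_{y,j}}\quad\text{and}\quad\varphi_{d_{y,j}}(z)<\varphi_{d_y}(z).
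\]
There is such $j$, since $z\in B\subseteq B_{d_y}\cap B_{d'_y}$ and $u^y(z)\ne(u')^y(z)$. If $y\notin A_z$ let $e_z(y)=\rho$.

Let $\bar d^z=\langle d_{y,e_z(y)}:y\in Y\rangle$, so $z\in B_{d^z_y}$ for every $y$. On $A_z$ we have $f[\bar d^z,z]<f[\bar d,z]$, so $f[\bar d,z]\le_{D^*}f[\bar d^z,z]$ fails. But $D^*=D_{f[\bar d,z]}$, so by Definition \ref{lay}(2)
\[
\Psi(f[\bar d^z,z])<\Psi(f[\bar d,z])=\psi_s(z).
\]
By \ref{small}(1) and the choice of $\sigma$, the function $z\mapsto(e_z,D_{f[\bar d^z,z]})$ has fewer than $\sigma$ values on $B'$. On each fiber both $\bar d^z$ and $D_{f[\bar d^z,z]}$ are constant, so with them the fiber forms a state for $u$. These states show that $s$ is unstable, a contradiction.]

For a label $\ell=(B,\bar a,D^*)$ and $\alpha\in X$, let $P_{\ell,\alpha}$ be the set of codes of stable states with label $\ell$ for members of $\cU_\alpha$. Let $X_\ell=\{\alpha:P_{\ell,\alpha}\ne\emptyset\}$. By $(*)_3$, the sequence $\langle P_{\ell,\alpha}:\alpha\in X_\ell\rangle$ is $D^*$-separated below $\langle\delta_{g(y),a_y}:y\in Y\rangle$. Also $D^*=D_f$ for some $f\in\cS$. So by \ref{des}(a), \ref{basic}(1),(3) and clause (e),
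\[
|X_\ell|\le\bt_{D^*}(g^*)\le\beta.
\]
By $(*)_2$ the sets $X_\ell$ cover $X$. Hence $|X|\le\beta$ by \ref{small}(3).
\end{proof}

\subsection*{\S(3B) The main theorem}

\begin{theorem}\label{main}
\underline{The RGCH}.
Every cardinal $\lambda\ge\mu$ is $\rho$-closed for some $\rho<\mu$.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is a counterexample.
\begin{enumerate}
\item[$(*)_1$] Without loss of generality $\cf(\mu)=\aleph_0$.
\end{enumerate}
[Why? Let $\rho_0=\aleph_0$. Let $\theta_n<\mu$ be minimal such that $\bt_{\rho_n,\theta_n}(\nu)\ge\lambda$ for some $\nu<\lambda$, and let $\rho_{n+1}=\hrtg(\cP(\max\{\rho_n,\theta_n\}))$. Then $\mu'=\sup_n\rho_n\le\mu$ has cofinality $\aleph_0$ and satisfies Hypothesis \ref{hyp}, and $\lambda$ is a counterexample for $\mu'$.]

For this $\mu$, take $\lambda$ to be the least counterexample. By \ref{basic}(4), $\lambda>\mu$. Choose $Y<\mu$ and $\nu_0<\lambda$ with $\bt_{\aleph_0,Y}(\nu_0)\ge\lambda$. Let $N$ be as in \ref{N}, with $\lambda,\nu_0\in N$. By $(*)_1$, the set $N\cap\mu$ is unbounded in $\mu$.

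A \emph{triple} will mean $(D,g,y)$ such that $y$ is generic for $D$ and $g\in N\cap{}^Y\Ord$. Call an ordinal $\xi$ \emph{heavy} when for every cardinal $\beta\in N\cap\lambda$ there is a triple $(D,g,y)$ with
\[
g(y)\le\xi\quad\text{and}\quad\bt_D(g)>\beta.
\]
By elementarity $\nu_0$ is heavy. Let $\lambda_*\le\nu_0$ be the least heavy ordinal; it need not belong to $N$.
\begin{enumerate}
\item[$(*)_2$] $\lambda_*$ is a cardinal and $\mu\le\lambda_*<\lambda$.
\end{enumerate}
[Why? If $(D,g,y)$ is a triple then so is $(D,|g|,y)$. So by \ref{basic}(3), $|\lambda_*|$ is heavy, and $\lambda_*$ is a cardinal. Suppose $\lambda_*<\mu$, and choose $\zeta\in N\cap\mu$ above it. If $(D,g,y)$ is a triple with $g(y)\le\lambda_*$, then $A=\{x:g(x)<\zeta\}$ belongs to $N$ and contains $y$, so it is $D$-positive. Hence $\bt_D(g)\le\bt_{D+A}(\zeta)<\mu$. So $\beta=\mu$ shows that $\lambda_*$ is not heavy.]

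By the minimality of $\lambda$, the cardinal $\lambda_*$ is $\rho$-closed for some $\rho<\mu$. Increasing $\rho$, we may assume $\rho\in N$. Let $\sigma=\sigma(\rho,Y)$, so $\sigma\in N\cap\mu$. As $\lambda$ is not $\sigma$-closed, by elementarity
\begin{enumerate}
\item[$(*)_3$] there are $\theta\in N\cap\mu$ and $\nu\in N\cap\lambda$ with $\bt_{\sigma,\theta}(\nu)\ge\lambda$.
\end{enumerate}
Replacing $\nu$ by $\max\{|\nu|,\mu\}$, we may assume that $\nu$ is a cardinal $\ge\mu$.
\begin{enumerate}
\item[$(*)_4$] There is a triple $(D,g,y)$ such that $g$ is nowhere zero, $g(y)<\lambda_*$, and there is a $D$-separated sequence of length $\nu$ below $g$.
\end{enumerate}
[Why? As $\lambda_*$ is heavy, some triple $(D_0,g_0,y)$ has $g_0(y)\le\lambda_*$ and $\bt_{D_0}(g_0)>\nu$. Apply \ref{nohole}, and replace the resulting function $f$ by $\max\{f,1\}$.]

Let $g^*(x)=\bt_{\rho,\theta}(g(x))$ for $x\in Y$, so $g^*\in N$. As $\lambda_*$ is $\rho$-closed, $g^*(y)<\lambda_*$. So the ordinal $g^*(y)$ is not heavy. Hence
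\begin{enumerate}
\item[$(*)_5$] there is a cardinal $\beta\in N$ with $\mu\le\beta<\lambda$, such that $\bt_{D'}(g^*)\le\beta$ whenever $y$ is generic for $D'$.
\end{enumerate}
Let $\eta=\hrtg(\cP(\theta))$ and $\cS=\prod_x(\eta\cdot g(x))$. Let $\cR$ be the set of pairs $(D',f)$ such that $D'$ is a filter on $Y$, $f\in\cS$ and $\bt_{D'}(g^*)\le\beta$. Both $\cS$ and $\cR$ belong to $N$. By $(*)_5$ and \ref{layer} there is a layering of $\cS$ over $D$ with $\bt_{D_f}(g^*)\le\beta$ for every $f\in\cS$.

All the assumptions of \ref{comm} now hold. So $\bt_{\sigma,\theta}(\nu)\le\beta<\lambda$, contradicting $(*)_3$.
\end{proof}

\subsection*{\S(3C) Conclusions}

We first get Theorem \ref{A}(a), even for index sets which cannot be well ordered.

\begin{conclusion}\label{cT}
For every cardinal $\lambda\ge\mu$ there is $\rho<\mu$ such that $\bt_D(\lambda)=\lambda$ for every $\rho^+$-complete filter $D$ on a small set $I$.

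In particular, for such $D$ there is no $<_D$-increasing sequence of $\lambda^+$ non-empty subsets of ${}^I\lambda$. So for $\bar\alpha\in{}^I(\lambda+1)$, the pseudo true cofinality of $(\Pi\bar\alpha,<_D)$ is $\le\lambda$ whenever it exists.
\end{conclusion}

\begin{proof}
Choose $\rho$ such that $\lambda^+$ is $\rho$-closed. The constant functions show $\bt_D(\lambda)\ge\lambda$. Let $\langle\cF_\alpha:\alpha\in X\rangle$ be $D$-separated, with $\cF_\alpha\subseteq{}^I\lambda$, and let $\theta=\hrtg(I)$. The range of any $f\in{}^I\lambda$ has order type $<\theta$, so $f=h\circ\pi$ for some $\pi\in{}^I\theta$ and $h\in{}^\theta\lambda$.

For $\pi\in{}^I\theta$ let $\cF_{\pi,\alpha}=\{h\in{}^\theta\lambda:h\circ\pi\in\cF_\alpha\}$ and $X_\pi=\{\alpha:\cF_{\pi,\alpha}\ne\emptyset\}$. The sequence $\langle\cF_{\pi,\alpha}:\alpha\in X_\pi\rangle$ is separated for the $\rho^+$-complete filter $\{B\subseteq\theta:\pi^{-1}[B]\in D\}$. So $|X_\pi|\le\lambda$. The sets $X_\pi$ cover $X$, hence $|X|\le\lambda$ by \ref{small}(3).
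\end{proof}

\begin{remark}
Under AC this gives back the covering form of the RGCH. For each $\theta<\mu$ and each $\rho^+$-complete filter $E$ on $\theta$, choose a maximal family of pairwise $\ne_E$ members of ${}^\theta\lambda$. Altogether we get $\lambda$ functions. For any $h\in{}^\theta\lambda$, the set $\theta$ is covered by $\rho$ sets on each of which $h$ agrees with one of these functions. Otherwise the complements of the sets of agreement generate a proper $\rho^+$-complete filter $E$, contradicting maximality for $E$.
\end{remark}

To pass to ranks we quote the following from \cite[\S1]{Sh:938}.

\begin{fact}\label{J}
[$\DC+\AC_\rho$] Let $E$ be a $\rho^+$-complete filter on $\theta$. For $f\in{}^\theta\Ord$ let $J[f,E]$ consist of the $E$-null sets and the $E$-positive sets $B$ with $\rk_{E+B}(f)>\rk_E(f)$.

\noindent 1) $J[f,E]$ is a proper $\rho^+$-complete ideal.

\noindent 2) If $J[f_1,E]=J[f_2,E]=J$ and $\rk_E(f_1)<\rk_E(f_2)$, then $f_1<f_2\bmod J$.

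\noindent 3) Every $\alpha<\rk_E(\nu)$ is $\rk_E(f)$ for some $f\in{}^\theta\nu$.
\end{fact}

\begin{conclusion}\label{crk}
For every cardinal $\lambda$ there is $\rho<\mu$ such that $\rk_E(\lambda)=\lambda$ for every $\rho^+$-complete filter $E$ on an ordinal $\theta<\mu$.
\end{conclusion}

\begin{proof}
If $\lambda<\mu$, take $\rho\ge\lambda$. Then every $f<_E\lambda$ is constant on a positive set. So $\rk_E(\gamma)=\gamma$ follows by induction on $\gamma\le\lambda$, for all such $E$ simultaneously.

Assume $\lambda\ge\mu$. Choose $\rho$ such that $\lambda$ is $\rho$-closed, and such that $\rho\ge\cf(\lambda)$ if $\cf(\lambda)<\mu$.
\begin{enumerate}
\item[$(*)$] If $E$ is a $\rho^+$-complete filter on $\theta$ and $\nu<\lambda$, then $\rk_E(\nu)<\lambda$.
\end{enumerate}
[Why? If $\lambda=\mu$, use \ref{J}(3) and the smallness of ${}^\theta\nu$. Otherwise $\beta=\max\{\mu,\bt_{\rho,\theta}(\nu)\}$ is $<\lambda$. For a proper $\rho^+$-complete ideal $J$ on $\theta$ let
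\[
\cF_{J,\alpha}=\{f\in{}^\theta\nu:\rk_E(f)=\alpha\text{ and }J[f,E]=J\},\qquad X_J=\{\alpha:\cF_{J,\alpha}\ne\emptyset\}.
\]
By \ref{J}(2), $\langle\cF_{J,\alpha}:\alpha\in X_J\rangle$ is separated below $\nu$ for the dual filter, so $|X_J|\le\beta$. By \ref{J}(1),(3) the sets $X_J$ cover $\rk_E(\nu)$. So $|\rk_E(\nu)|\le\beta$ by \ref{small}(3).]

Now let $f<_E\lambda$. Either $\cf(\lambda)\le\rho$ or $\cf(\lambda)>\theta$. In both cases $B=\{z:f(z)<\nu\}$ is $E$-positive for some $\nu<\lambda$. By $(*)$,
\[
\rk_E(f)\le\rk_{E+B}(f)\le\rk_{E+B}(\nu)<\lambda.
\]
Hence $\rk_E(\lambda)=\lambda$.
\end{proof}

Applying \ref{crk} to $\lambda$ and to $\lambda^+$ gives Theorem \ref{A}(b).

\section{Ordinals which are not cardinals}

In \cite[\S3]{Sh:513} and \cite[\S(3B)]{Sh:955}, bounds are deduced from the existence of independent sequences. For Conjecture \ref{conj} an assumption of this kind turns out to be necessary. A finite or infinite sequence $\langle\alpha_n\rangle$ in an algebra $M$ is called \emph{independent} when $\alpha_n\notin\cl_M\{\alpha_k:k>n\}$ for every $n$.

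\begin{claim}\label{fail}
{\rm[DC]} Assume $\rho<\mu$ are infinite cardinals, and $M$ is an algebra with universe $\mu$ and $\rho$ finitary functions which has no independent $\omega$-sequence. \Then\ there is $\gamma<\mu^+$ such that $\rk_E(\gamma)>\gamma$ for every $\aleph_1$-complete filter $E$ on an ordinal $\theta\le\mu$ for which all sets of cardinality $\le\rho$ are null.
\end{claim}

\begin{proof}
Let $T$ be the tree of finite independent sequences, ordered by end extension. As the functions of $M$ are finitary, $T$ has no infinite branch. Let $r$ be its rank function and $\gamma=r(\langle\rangle)$, so $\gamma<\mu^+$.

Let $E$ be as above. For $s\in T$ and $z<\theta$, let $f_s(z)=r(\langle z\rangle{}^\frown s)$ if $\langle z\rangle{}^\frown s\in T$, and $f_s(z)=0$ otherwise. Now $\langle z\rangle{}^\frown s\in T$ iff $z\notin\cl_M(s)$, and this holds for $E$-almost all $z$. So if $s'\in T$ properly extends $s$, then $f_{s'}<_Ef_s$. By induction, $\rk_E(f_s)\ge r(s)$. Lastly $f_{\langle\rangle}<_E\gamma$, so $\rk_E(\gamma)>\rk_E(f_{\langle\rangle})\ge\gamma$.
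\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Assume $\mathbf V=\mathbf L$ and let $\mu=\aleph_\omega$. By \ref{fail} it suffices to find an algebra on $\mu$ with countably many functions and no independent $\omega$-sequence. This is essentially due to Devlin \cite{De}; we recall the argument.

Take the finitary functions on $\mu$ which are definable in $(L_\mu,\in)$ without parameters. Suppose $\langle\alpha_n:n<\omega\rangle$ is independent. Let $X_n\prec L_\mu$ be the definable hull of $\{\alpha_k:k\ge n\}$, so $\alpha_n\in X_n\setminus X_{n+1}$. By condensation $X_n\cong L_{\beta_n}$ for some $\beta_n$, and $\beta_{n+1}\le\beta_n$. Choose $n$ with $\beta_{n+1}=\beta_n=\beta$. The inclusion of $X_{n+1}$ in $X_n$ induces an elementary embedding $\pi:L_\beta\to L_\beta$ whose range omits an ordinal. Let $\delta$ be the first ordinal moved by $\pi$.

If $f\in L_\beta$ mapped some $\zeta<\delta$ onto $\delta$, then $\pi(f)=f$, and so $\pi(\delta)=\delta$. Hence $\delta$ is an infinite cardinal of $L_\beta$. As $L_\beta\equiv L_\mu$, it is the $\aleph_k$ of $L_\beta$ for some $k<\omega$. So $\delta$ is definable in $L_\beta$ and is fixed by $\pi$, a contradiction.
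\end{proof}

\begin{remark}
In ZFC, if every algebra on $\aleph_\omega$ with countably many functions has an independent $\omega$-sequence, then every such algebra has an infinite free subset, \cite[2.5(5)]{Sh:513}. So by \ref{fail} and Koepke \cite{Ko}, the conclusion of Conjecture \ref{conj} for $\mu=\aleph_\omega$ gives an inner model with a measurable cardinal.
\end{remark}

For the consistency result we start from a known fact on ultrafilters (Kunen \cite{Ku}; compare \cite[4.4]{Sh:938}).

\begin{claim}\label{kunen}
{\rm[ZFC]} Let $\mu=\sup_n\kappa_n$ be strong limit, with $\langle\kappa_n:n<\omega\rangle$ an increasing sequence of uncountable cardinals. For every ordinal $\gamma$ there is $n$ such that $j_U(\gamma)=\gamma$ for every $\kappa_n$-complete ultrafilter $U$ on a set of size $<\mu$. Here $j_U$ is the ultrapower embedding.
\end{claim}

\begin{proof}
Let $\gamma$ be the least counterexample. Take an $\aleph_1$-complete ultrafilter $U_0$ on some $Y<\mu$ which moves $\gamma$, so $\gamma=[g]_{U_0}$ for some $g:Y\to\gamma$. By minimality and $\aleph_1$-completeness, we may assume that one $n$ works for all the ordinals $g(y)$, and that $\kappa_n>2^{2^{|Y|}}$. Let $U$ be a $\kappa_n$-complete ultrafilter on a set of size $<\mu$. Then $j_U$ fixes $U_0$ and $g$. The ultrapower by $U$ contains all functions from $Y$ to the ordinals, so it computes $[g]_{U_0}$ correctly. Hence $j_U(\gamma)=\gamma$, a contradiction.
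\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
We use iterated Levy collapses, as in Shelah's consistency proof for free subsets \cite{Sh:124}. Let $\kappa_0<\kappa_1<\dots$ be supercompact, with supremum $\mu$, and let $\kappa_{-1}=\aleph_1$. Let $\bbP$ be the full support iteration of $\Col(\kappa_{n-1},{<}\kappa_n)$ for $n<\omega$, and let $G\subseteq\bbP$ be generic. Write $\bbP_n$, $G_n$ for the first $n$ steps. As usual, $|\bbP_{n+1}|=\kappa_n$, the quotient $\bbP/G_n$ is $\kappa_{n-1}$-closed, and in $\mathbf V[G]$ we have $\kappa_n=\aleph_{n+2}$ and $\mu=\aleph_\omega=\beth_\omega$.

Given $\gamma$, choose $n$ by applying \ref{kunen} in $\mathbf V$. In $\mathbf V[G]$, let $E$ be a $\kappa_n$-complete filter on $\theta<\mu$. For $m>n+1$ large enough, $W=\mathbf V[G_m]$ contains $E$ and all functions from $\theta$ to the ordinals, and $|E|\le\kappa_m$ in $W$. So it suffices to prove $\rk_E(\gamma)\le\gamma$ in $W$.

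In $\mathbf V$, let $j:\mathbf V\to M$ be the ultrapower by a normal fine $\kappa_n$-complete ultrafilter on $[\kappa_m]^{<\kappa_n}$. Then $j(\kappa_n)>\kappa_m$, the model $M$ is closed under $\kappa_m$-sequences, and $j(\gamma)=\gamma$ by the choice of $n$.
\begin{enumerate}
\item[$(*)$] In a forcing extension of $W$, $j$ extends to an elementary embedding $j:W\to M^*$, where $M^*$ is a generic extension of $M$.
\end{enumerate}
[Why? This is the usual master condition argument, see \cite{Cu}. Write $W=\mathbf V[G_{n+1}][H]$, where $H$ is generic for $\bbR=\bbP_m/G_{n+1}$. This forcing belongs to $M[G_{n+1}]$, is $\kappa_n$-directed closed, and has size $<\kappa_m$. The quotient $j(\bbP_{n+1})/G_{n+1}$ is $\Col(\kappa_{n-1},[\kappa_n,j(\kappa_n)))$. By absorption for Levy collapses, it is equivalent in $M[G_{n+1}]$ to its product with $\bbR$. So by forcing over $W$ we get $G^*\supseteq G_{n+1}$ which is $j(\bbP_{n+1})$-generic over $M$, with $H\in M[G^*]$. Extend $j$ to $j:\mathbf V[G_{n+1}]\to M[G^*]$. Since $j[\kappa_m]\in M$, the set $j[H]$ belongs to $M[G^*]$. It is a directed subset of $j(\bbR)$ of size $<j(\kappa_n)$, so it has a lower bound. Force with $j(\bbR)$ below this bound and extend $j$ again.]

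As $j[\kappa_m]\in M$, the set $j[E]$ belongs to $M^*$ and has size $<j(\kappa_n)$ there. So there is $z\in\bigcap j[E]$. If $f<_Ef'$ in $W$, then $j(f)(z)<j(f')(z)$. By induction $\rk_E(f)\le j(f)(z)$ for every $f$. In particular $\rk_E(\gamma)\le j(\gamma)=\gamma$.
\end{proof}

\begin{question}\label{q}
Does Theorem \ref{A}(a) hold in $\ZF+\DC$, say when $\hrtg(V_\alpha)<\mu$ for all $\alpha<\mu$? The use of choice which seems hardest to avoid is the first one in the proof of \ref{comm}, where we need $\cU_\alpha\ne\emptyset$.
\end{question}

\end{document}
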